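# A short construction of the moduli stacks of crystals and isocrystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oh and Shimizu proved that crystals on a liftable smooth proper variety form a formal algebraic stack, that isocrystals form an adic stack, and that Frobenius pullback acts on both. We give a short proof in the same generality. It needs no bound on exponents of nilpotence, no theory of analytic quotients, and no non-Noetherian existence theorem for coherent sheaves.

## 1. Introduction

Let $k$ be a perfect field of characteristic $p>0$, and put $W=W(k)$ and $K=W[1/p]$. Let $X/W$ be smooth and proper, with a possibly empty relative normal crossings divisor $D$. Put $\omega^j=\Omega^j_{X/W}(\log D)$, and let $Z$ be the special fibre with its log structure. For an additive category $\mathcal A$, write $\mathcal A[1/p]$ for its isogeny category and $\mathcal A^\simeq$ for its groupoid of isomorphisms.

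**Connections and crystals.** For a $W$-scheme or $W$-algebra $S$, let $\operatorname{Conn}(S)$ be the category of finitely presented, $S$-flat modules $E$ on $X_S$ with an integrable connection $\nabla:E\to E\otimes\omega^1$. Put $\mathcal M(S)=\operatorname{Conn}(S)^\simeq$.

If $p$ is locally nilpotent on $S$, let $\operatorname{Cris}(S)$ be the category of finitely presented, $S$-flat crystals on the log crystalline site of $Z\times_kS_k$ over $S$. Flatness refers to the value on a smooth local lift. Put $\mathcal M_{\rm cris}(S)=\operatorname{Cris}(S)^\simeq$, and let $\mathcal M_{\rm cris}(S)$ be empty for other $W$-schemes. A crystal over a $p$-adic formal base is a compatible system of crystals modulo the powers of $p$.

**Adic stacks.** We use the site of [OS]. Its objects are the complete affinoids $T=\operatorname{Spa}(A,A^+)$ that are topologically of finite type over some analytic affinoid field $(L,L^+)$ over $(K,W)$. Its topology is the étale topology.

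We call a stack on this site an *adic stack* if its diagonal is representable by adic spaces locally of finite type, and it receives a smooth surjection from a rigid $K$-space. This is stronger than the definition in [OS], where the diagonal need only be representable by *étale spaces*, the analytic analogue of algebraic spaces.

Put
$$\mathcal C(T)=\varinjlim_{A_0}\operatorname{Cris}(\operatorname{Spf}A_0),$$
where $A_0$ runs through the bounded open $W$-subalgebras of $A^+$. Define three stacks:

- The analytification $\mathcal M^{\rm an}$ is the stackification of $T\mapsto\mathcal M(A)$.
- The generic fibre $\mathcal M_\eta$ of $\mathcal M_{\rm cris}$ is the stackification of $T\mapsto\mathcal C(T)^\simeq$.
- The stack of isocrystals $\mathcal M_{\rm isoc}$ is the stackification of $T\mapsto\mathcal C(T)[1/p]^\simeq$.

**Theorem.**

**(a)** *The locus $N\subset|\mathcal M_k|$ of nilpotent $p$-curvature is closed, and $\mathcal M_{\rm cris}$ is the completion of $\mathcal M$ along $N$. It is a locally Noetherian formal algebraic stack, locally formally of finite type over $W$, with affine diagonal. For every $p$-adic formal algebraic space $S$ over $W$, there is a functorial equivalence $\operatorname{Mor}(S,\mathcal M_{\rm cris})\cong\operatorname{Cris}(S)^\simeq$.*

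**(b)** *The stacks $\mathcal M_\eta$, $\mathcal M_{\rm isoc}$ and $\mathcal M^{\rm an}$ are adic stacks. There are natural maps*
$$\mathcal M_\eta\longrightarrow\mathcal M_{\rm isoc}\longrightarrow\mathcal M^{\rm an}.$$
*The first is an epimorphism and the second is an open immersion.*

**(c)** *For $L/K$ finite, $\mathcal M_{\rm isoc}(\operatorname{Spa}(L,\mathcal O_L))$ is the groupoid of isocrystals $\mathcal E\in\operatorname{Cris}(\operatorname{Spf}W)[1/p]$ equipped with a $K$-algebra map $L\to\operatorname{End}(\mathcal E)$.*

**(d)** *If $k=\mathbb F_q$, pullback by the $q$-Frobenius of $Z$ defines compatible endomorphisms $V$ of $\mathcal M_{\rm cris}$, $\mathcal M_\eta$ and $\mathcal M_{\rm isoc}$.*

### Previous work

This is the main theorem of Oh and Shimizu [OS, Theorem-Definition 1.1], in the precise form of their §7. As there, we allow $p=2$, log poles, non-projective $X$, and sheaves that are not locally free. They go on to study the fixed points of $V$ in their Theorems 1.2 and 1.3; those applications are not reproved here.

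Theirs is the only earlier proof I know. D'Addezio [DA] treats convergent isocrystals as sheaves on a stack, and lists the construction of their moduli as a further goal.

### What is new

We keep the idea of [OS] of locating crystals and isocrystals inside the stack of connections. We replace the three long parts of its execution.

1. **Closedness of $N$.** In [OS, §5.2] this rests on a uniform bound for exponents of nilpotence. The bound is proved using Hilbert polynomials, torsion filtrations in families, flattening stratifications and Chow's lemma. We instead invert the endomorphism: the non-nilpotent locus is the image of the support of a flat module, so it is open (Lemma 2).

2. **Representability.** In [OS, §§3–4] a theory of étale spaces and of quotients by smooth groupoids is developed. It relies on the effectivity theorem for analytic étale equivalence relations of Conrad–Temkin and Warner [CT, Wa]. We form no quotients. Every fibre product we need is obtained as an open subspace of an analytified scheme. This also gives the stronger representability in (b).

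3. **Isogeny and Frobenius.** In [OS], $\mathcal M_{\rm isoc}$ is defined as an image. Its families are then described using Fujiwara–Kato's non-Noetherian existence theorem, and $V$ is descended to it. We start from the isogeny category, on which $V$ acts by functoriality. Crystals then need to be algebraized only étale locally, and an affine chart does this (Lemma 4).

## 2. Standard inputs

No result of [OS] is used. Besides basic facts on schemes and stacks, we use the following.

**(I1) Coherent sheaves.** The stack $\mathcal Coh$ of finitely presented modules on $X_S$ that are flat over $S$ is algebraic and locally of finite presentation over $W$. For two such modules $E,F$, the functor $\underline{\operatorname{Hom}}(E,F)$ is a scheme, affine and finitely presented over $S$ [St, 08WC, 08KD, 08K6].

**(I2) Crystals and connections.** Fix a finite cover of $X$ by affine étale charts $X'$ with coordinates $t_1,\dots,t_d$ in which $D$ is $t_1\cdots t_c=0$. For a connection in characteristic $p$, the $p$-curvature operators
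$$\psi_i=\nabla(t_i\partial_i)^p-\nabla(t_i\partial_i)\quad(i\le c),\qquad \psi_i=\nabla(\partial_i)^p\quad(i>c)$$
are $\mathcal O$-linear. For a $W$-algebra $R$, call $E\in\operatorname{Conn}(R)$ *nilpotent* if every $\psi_i$ is nilpotent on $E/p$, on every chart. Let $\operatorname{Nil}(R)$ be the full subcategory of these objects.

If $p$ is nilpotent in $R$, evaluation on $X_R$ is an equivalence $\operatorname{Cris}(R)\cong\operatorname{Nil}(R)$. It commutes with base change, and crystalline pullback is computed by pullback along local lifts. See [Be, IV.1.6] and [Ka, Theorem 6.2], and [Kz, §5] and [Og, §1.2] for the formulation by $p$-curvature.

**(I3) GAGA and descent.** For a proper scheme over a classical affinoid algebra, analytification is an equivalence on coherent sheaves [Kö]. The same holds for completion over a complete Noetherian ring [EGA, 5.1.4]. Coherent sheaves on rigid spaces satisfy descent along quasi-compact faithfully flat maps [BG, Theorem 3.1].

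**(I4) Adic spaces** [Hu]. The rings $A_0$ are $p$-adically complete, satisfy $A_0[1/p]=A$, and have filtered union $A^+$. A map of affinoids carries each of them into such a ring. The ring $A^+$ consists of the functions with $|f|\le1$ on $T$. Étale maps are open.

For an affine $A$-scheme $Y$ of finite type, the functor $\operatorname{Spa}(B,B^+)\mapsto Y(B)$ is represented by an adic space $Y^{\rm an}$ locally of finite type over $T$. It is smooth, or étale, when $Y$ is. For $f_1,\dots,f_m\in\mathcal O(Y)$, the conditions $f_j\in B^+$ define the open subspace $\{|f_j|\le1\}$.

**(I5) Robinson's theorem** [Ro]. Let $F$ be an algebraically closed, nontrivially valued field. Consider a finite system of polynomial equations and inequalities $|f|\le1$ over $F$. If it has a solution in a valued extension of $F$, then it has one in $F$.

## 3. The stack of crystals

The first lemma is well known. We prove it using Atiyah's description of connections as splittings.

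**Lemma 1.** *The map $\mathcal M\to\mathcal Coh$ is affine and finitely presented. For $x,y\in\operatorname{Conn}(S)$, the functors $\underline{\operatorname{Hom}}(x,y)$ and $\underline{\operatorname{Isom}}(x,y)$ are affine and finitely presented over $S$. Thus $\mathcal M$ is an algebraic stack, locally of finite presentation over $W$, with affine diagonal.*

*Proof.* Given $E\in\mathcal Coh(S)$, give $J=E\oplus(E\otimes\omega^1)$ the module structure
$$f(e,\alpha)=(fe,\ f\alpha+e\otimes df).$$
It is an extension of $E$ by $E\otimes\omega^1$, so it lies in $\mathcal Coh(S)$, and its formation commutes with base change. Connections on $E$ are linear sections of $J\to E$. They therefore form the fibre of $\underline{\operatorname{Hom}}(E,J)\to\underline{\operatorname{Hom}}(E,E)$ over the identity. The integrable ones form the zero fibre of the curvature map to $\underline{\operatorname{Hom}}(E,E\otimes\omega^2)$.

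Horizontal maps form the zero fibre of
$$\underline{\operatorname{Hom}}(E,F)\to\underline{\operatorname{Hom}}(E,F\otimes\omega^1),\qquad u\mapsto\nabla u-(u\otimes1)\nabla.\tag{1}$$
Isomorphisms are pairs of mutually inverse horizontal maps. All these functors are finite limits of affine, finitely presented $S$-schemes, by (I1). ∎

Fix a smooth surjection $U=\coprod U_i\to\mathcal M$ with each $U_i$ affine of finite type over $W$. Each map $U_i\to\mathcal M$ is affine, because the diagonal is.

**Lemma 2.** *Let $B$ be a finitely presented $R$-algebra, $M$ a finitely presented $B$-module that is flat over $R$, and $\psi\in\operatorname{End}_B(M)$. Then*
$$O=\{s\in\operatorname{Spec}R:\ \psi\otimes\kappa(s)\text{ is not nilpotent}\}$$
*is open. It is empty if and only if $\psi$ is nilpotent.*

*Proof.* Put
$$M'=M[z]/(z\psi-1)M[z]=\varinjlim\bigl(M\xrightarrow{\psi}M\xrightarrow{\psi}\cdots\bigr).$$
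The first expression shows that $M'$ is finitely presented over $B[z]$. The second shows that it is $R$-flat, and that it vanishes exactly when $\psi$ is nilpotent. Its formation commutes with base change, so
$$O=\{s:M'\otimes\kappa(s)\ne0\}.$$
By Nakayama's lemma, this is the image of $\operatorname{Supp}M'\subset\operatorname{Spec}B[z]$. The last assertion follows.

The image is constructible by Chevalley's theorem. If $\mathfrak q\in\operatorname{Supp}M'$ lies over $\mathfrak p$, then $M'_{\mathfrak q}$ is faithfully flat over $R_{\mathfrak p}$. So the image is also stable under generization, and hence is open. ∎

In the language of Higgs fields, $M'$ is the spectral sheaf restricted to the complement of the zero section.

**Proof of (a).** Let $N\subset|\mathcal M|$ be the set of points of characteristic $p$ at which the connection is nilpotent. This condition is invariant under field extension. For $x\in\mathcal M(R)$, apply Lemma 2 over $R/p$ to the finitely many operators $\psi_i$ on the charts. It shows that the preimage of $N$ in $\operatorname{Spec}R$ is closed, so $N$ is closed. It also shows that
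$$x\text{ is nilpotent}\iff\operatorname{Spec}(R/p)\text{ maps into }N.\tag{2}$$

By (2) and (I2), $\mathcal M_{\rm cris}(S)$ is the groupoid of maps $S\to\mathcal M$ with set-theoretic image in $N$. This is the definition of the completion along $N$. Consequently $U\times_{\mathcal M}\mathcal M_{\rm cris}$ is the formal completion of the scheme $U$ along a closed subset of $U_k$. It is locally formally of finite type over $W$, and its map to $\mathcal M_{\rm cris}$ is representable, smooth and surjective. So $\mathcal M_{\rm cris}$ is a formal algebraic stack of the stated kind. Its diagonal is a base change of that of $\mathcal M$.

The moduli interpretation holds by definition for schemes on which $p$ is nilpotent. Both sides satisfy étale descent, so it holds for such algebraic spaces. Passing to compatible systems modulo $p^n$ gives the formal case. ∎

## 4. The adic stacks

Throughout, $T=\operatorname{Spa}(A,A^+)$ is an object of the site. For $t\in T$, let $\kappa(t)$ be the residue field of $\mathcal O_{T,t}$ and $\kappa(t)^+$ its valuation ring.

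### 4.1. The analytification

**Lemma 3.** *The functor $T\mapsto\mathcal M(A)$ is already a stack, and it is an adic stack.*

*Proof.* Affinoids are quasi-compact, so it suffices to check descent for an étale surjection $T'=\operatorname{Spa}(A',A'^+)\to T$. Put $A''=A'\widehat\otimes_AA'$. Base change from $(L,L^+)$ to $(L,L^\circ)$ does not change $A,A',A''$, so we may assume that the affinoids are classical. Then $A\to A'$ is faithfully flat, and $A$ is the equalizer of $A'\rightrightarrows A''$. Hence points of affine $A$-schemes descend. In particular morphisms of connections descend, by Lemma 1.

Let $(E',\nabla')\in\mathcal M(A')$ carry a descent datum. Analytify $E'$, descend it, and algebraize the result, using (I3). This gives a coherent sheaf $E$ on $X_A$ inducing $E'$ with its descent datum. It is $A$-flat by faithful flatness. The connection $\nabla'$ is a point of the affine $A$-scheme of integrable connections on $E$, so it descends too.

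Thus $\mathcal M^{\rm an}(T)=\mathcal M(A)$. For $x,y\in\mathcal M(A)$, the sheaf of isomorphisms is $\underline{\operatorname{Isom}}(x,y)^{\rm an}$, so the diagonal is representable. Comparing functors of points also gives
$$U_{i,K}^{\rm an}\times_{\mathcal M^{\rm an},x}T=Y_i^{\rm an},\qquad Y_i=U_i\times_{\mathcal M,x}\operatorname{Spec}A.\tag{3}$$
The $Y_i$ are smooth affine $A$-schemes that cover $\operatorname{Spec}A$. For each $t\in T$, some $Y_i$ has a point over a finite extension of $\kappa(t)$. Extending the valuation gives a point of $Y_i^{\rm an}$ over $t$. So $U_K^{\rm an}\to\mathcal M^{\rm an}$ is smooth and surjective. ∎

### 4.2. Local algebraization

Let $\mathcal U_i(T)$ be the set of points of $U_i(A^+)$ whose associated connection is nilpotent. Choose finitely many $W$-algebra generators $a_j$ of $\mathcal O(U_i)$, and finitely many equations $g_l$ for the preimage of $N$ in $U_i$. By (2), nilpotence means that each $g_l$ is nilpotent in $A^+/p$. As $T$ is quasi-compact, $\mathcal U_i$ is therefore represented by the increasing union of open subspaces
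$$\mathcal U_i=\bigcup_{n\ge1}\bigl\{|a_j|\le1,\ |g_l^n/p|\le1\text{ for all }j,l\bigr\}\subset U_{i,K}^{\rm an}.\tag{4}$$
This is Berthelot's tube. Put $\mathcal U=\coprod\mathcal U_i$.

By the finite presentation in Lemma 1, $\operatorname{Conn}(A^+)=\varinjlim\operatorname{Conn}(A_0)$. Nilpotence is witnessed by finitely many equations $\psi_i^n(e)=0$, so also $\operatorname{Nil}(A^+)=\varinjlim\operatorname{Nil}(A_0)$. Completion and (I2) now give an additive functor
$$\operatorname{Nil}(A^+)\longrightarrow\mathcal C(T),\tag{5}$$
natural in $T$.

**Lemma 4.** *The functor (5) is fully faithful. Étale locally on $T$, every object of $\mathcal C(T)$ comes from a point of some $\mathcal U_i$.*

*Proof.* For $x,y\in\operatorname{Nil}(A_0)$, the scheme $H=\underline{\operatorname{Hom}}(x,y)$ is affine. Hence $H(A_0)=\varprojlim H(A_0/p^n)$, which gives full faithfulness.

For the second assertion we lift along a smooth chart, as in [OS, §4.2]. An object of $\mathcal C(T)$ is a compatible system $x_n\in\operatorname{Nil}(A_0/p^n)$ for some $A_0$. Choose an étale cover of $\operatorname{Spec}(A_0/p)$ by finitely many affines $\operatorname{Spec}\bar B$, on each of which $x_1$ lifts to some $U_i$. Lift each $\bar B$ to an étale $A_0$-algebra $B$ [St, 04D1].

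Since $U_i\to\mathcal M$ is smooth, the lift of $x_1$ extends to compatible lifts of the $x_n$ over $B/p^n$. Since $U_i$ is affine, these define a point $u\in U_i(\widehat B)$. Its connection is nilpotent, and its completion is the pullback of $(x_n)$.

Let $T_B\subset(\operatorname{Spec}B[1/p])^{\rm an}$ be the locus where a finite set of $A_0$-algebra generators of $B$ has absolute value at most $1$. It is an affinoid, étale over $T$. The image of $B$ lies in a bounded open subring of $\mathcal O^+(T_B)$. That subring is $p$-adically complete, so it receives $\widehat B$. Thus $u$ gives the required point of $\mathcal U_i(T_B)$.

It remains to see that the $T_B$ cover $T$. For $t\in T$, the closed point of $\operatorname{Spec}\kappa(t)^+$ maps to $\operatorname{Spec}(A_0/p)$. So some $B\otimes_{A_0}\kappa(t)^+$ has a prime over the closed point. By flatness, this prime is a specialization of a prime over the generic point. Realize the specialization by a valuation ring. It dominates $\kappa(t)^+$, receives $B$, and lies in a finite extension of $\kappa(t)$. It therefore defines a point of $T_B$ over $t$. ∎

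It follows that $\mathcal M_\eta$ and $\mathcal M_{\rm isoc}$ are the stackifications of
$$T\mapsto\operatorname{Nil}(A^+)^\simeq\qquad\text{and}\qquad T\mapsto\operatorname{Nil}(A^+)[1/p]^\simeq.$$

Homomorphisms between finitely presented sheaves on the quasi-compact separated scheme $X_{A^+}$ commute with inverting $p$. Taking kernels in (1), we obtain
$$\operatorname{Hom}(x,y)[1/p]=\operatorname{Hom}(x_A,y_A)\qquad\text{for }x,y\in\operatorname{Nil}(A^+).$$
So $\operatorname{Nil}(A^+)[1/p]\to\operatorname{Conn}(A)$ is fully faithful. By Lemma 3, $\mathcal M_{\rm isoc}$ is therefore a full substack of $\mathcal M^{\rm an}$. Its objects are the connections that étale locally have a nilpotent integral model. By Lemma 4, for $x\in\mathcal M(A)$,
$$x\in\mathcal M_{\rm isoc}(T)\iff x\text{ lifts to }\mathcal U\text{ étale locally on }T.\tag{6}$$

### 4.3. Openness

The next lemma is a special case of the known existence of étale local sections of smooth maps [Wa, Proposition 3.1.11]; see also [Mi, Theorem B.1], which likewise passes through algebraically closed valued fields. We include a proof.

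**Lemma 5.** *Let $Y$ be a smooth affine $A$-scheme, let $f_1,\dots,f_m\in\mathcal O(Y)$, and put $Y'=\{|f_j|\le1\}\subset Y^{\rm an}$. Every point $t$ in the image of $Y'\to T$ lies in the image of an étale map $S\to T$ that factors through $Y'$.*

*Proof.* The inequalities have a solution in $Y$ over a valued extension of $\kappa(t)$. By (I5), they have a solution at a closed point $y\in Y_{\kappa(t)}$, for some extension of the valuation to $\kappa(y)$.

Choose functions on $Y_{\kappa(t)}$ forming a regular system of parameters at $y$. After shrinking $T$ around $t$, they lift to functions $h_1,\dots,h_r$ on $Y$. Since $\kappa(y)/\kappa(t)$ is separable, the map $(h_1,\dots,h_r):Y\to\mathbb A^r_A$ is étale at the image of $y$. So this image has an affine neighbourhood $Y_1$ in $\{h_1=\dots=h_r=0\}$ that is étale over $A$.

Take $S=Y_1^{\rm an}\cap Y'$. The valued point $y$ defines a point of $S$ over $t$. ∎

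**Proof of (b).** The map $\mathcal M_\eta\to\mathcal M_{\rm isoc}$ is an epimorphism because $\mathcal C(T)$ and $\mathcal C(T)[1/p]$ have the same objects. Lemma 3 treats $\mathcal M^{\rm an}$.

*The stack $\mathcal M_{\rm isoc}$.* Let $x\in\mathcal M(A)$, and put $P=\mathcal U\times_{\mathcal M^{\rm an},x}T$. By (3) and (4), $P$ is a union of open subspaces of the kind in Lemma 5. In particular it is smooth over $T$. By that lemma, its image $T_x\subset T$ is open, and $x$ lifts to $\mathcal U$ on an étale cover of $T_x$.

Now let $f:T'\to T$ be any map in the site. If $f$ lands in $T_x$, then $f^*x$ lifts to $\mathcal U$ on the pullback of this cover. Conversely, if $f^*x$ lifts to $\mathcal U$ étale locally, then $f$ lifts to $P$ étale locally, and so lands in $T_x$. By (6),
$$\mathcal M_{\rm isoc}\times_{\mathcal M^{\rm an}}T=T_x.$$
Hence $\mathcal M_{\rm isoc}$ is an open substack of $\mathcal M^{\rm an}$. It inherits a representable diagonal, and $\mathcal U\to\mathcal M_{\rm isoc}$ is a smooth surjection.

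*The stack $\mathcal M_\eta$.* Let $x,y\in\mathcal M_\eta(T)$ have images $\bar x,\bar y\in\mathcal M^{\rm an}(T)$. We claim that the map of sheaves
$$F=\underline{\operatorname{Isom}}(x,y)\longrightarrow G=\underline{\operatorname{Isom}}(\bar x,\bar y)\tag{7}$$
is an open immersion. Its target is an adic space by Lemma 3.

Suppose first that $x,y$ come from $\operatorname{Nil}(A^+)$, and let $I$ be their affine $A^+$-scheme of isomorphisms. On $\operatorname{Spa}(B,B^+)$, before sheafification, (7) is the inclusion $I(B^+)\subset I(B)$. This subfunctor is the open subspace where finitely many generators of $\mathcal O(I)$ have absolute value at most $1$. It is already a sheaf, so the claim holds.

In general, this argument applies after an étale cover $T'\to T$. Then $F\to G$ is injective, and $F$ is the sheaf image of the étale map $F_{T'}\to G$. That image is an open subspace, which proves the claim.

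The claim shows that the diagonal of $\mathcal M_\eta$ is representable. It also says that the diagonal of $\mathcal M_\eta\to\mathcal M^{\rm an}$ is an open immersion. So, for any $T\to\mathcal M_\eta$, its base change
$$\mathcal U\times_{\mathcal M_\eta}T\longrightarrow\mathcal U\times_{\mathcal M^{\rm an}}T$$
is an open immersion. The target is smooth over $T$. Thus $\mathcal U\to\mathcal M_\eta$ is smooth, and it is surjective by Lemma 4. ∎

**Agreement with [OS].** The stacks $\mathcal M_\eta$ and $\mathcal M^{\rm an}$ are defined as there. On $\mathcal U$ and on its groupoid of isomorphisms, our map between them is the inclusion of integral points, so it is their comparison map. They define $\mathcal M_{\rm isoc}$ as the unique open substack through which this map factors by an epimorphism. By (b), that is our stack.

## 5. Points and Frobenius

**Proof of (c).** Let $T=\operatorname{Spa}(L,\mathcal O_L)$. We first show that the fully faithful functor
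$$\operatorname{Nil}(\mathcal O_L)[1/p]^\simeq\to\mathcal M_{\rm isoc}(T)$$
is essentially surjective. An object $E$ of the target has a model $E'\in\operatorname{Nil}(\mathcal O_{L'})$ for some finite extension $L'/L$. Regard $E$ and $E'$ as quasi-coherent subsheaves of $E\otimes_LL'$ on $X_{\mathcal O_L}$, and put
$$E_0=E\cap E'.$$
This sheaf is coherent, being contained in $E'$. It is $p$-torsion-free and $\nabla$-stable, and $E_0[1/p]=E$. Moreover $E_0\cap pE'=pE_0$, so $E_0/p$ embeds in $E'/p$. Hence $E_0\in\operatorname{Nil}(\mathcal O_L)$.

Over $W$ and $\mathcal O_L$, flat means $p$-torsion-free. So an object of $\operatorname{Nil}(\mathcal O_L)$ is the same as an object of $\operatorname{Nil}(W)$ with a $W$-algebra action of $\mathcal O_L$. Thus $\operatorname{Nil}(\mathcal O_L)[1/p]$ embeds fully faithfully into the objects of $\operatorname{Nil}(W)[1/p]$ with an action of $L$.

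This embedding is essentially surjective by the usual lattice argument, also used in [OS]. If $E_1\in\operatorname{Nil}(W)$ and $L$ acts on $E_1[1/p]$, then the image of $E_1\otimes_W\mathcal O_L\to E_1[1/p]$ is an $\mathcal O_L$-stable model. It is nilpotent because it is a quotient of a nilpotent connection.

Finally, completion $\operatorname{Nil}(W)\to\operatorname{Cris}(\operatorname{Spf}W)$ is an equivalence. The underlying sheaf of a crystal algebraizes by (I3), and is $W$-flat by the local criterion for flatness. Connections and morphisms algebraize because they are points of affine $W$-schemes. ∎

**Proof of (d).** Suppose $p^n=0$ on $S$. Crystalline pullback along $\operatorname{Fr}_q\times\mathrm{id}$ on $Z\times_kS_k$ is additive and commutes with base change in $S$.

On a chart $X'$, lift $\operatorname{Fr}_q$ to a log endomorphism $\Phi$ of $X'\otimes W/p^n$ by $t_i\mapsto t_i^q$. Frobenius is flat on the smooth scheme $X'_k$, so $\Phi$ is flat by the fibrewise criterion. By (I2), crystalline pullback is locally $\Phi_S^*$. It therefore preserves finite presentation and $S$-flatness.

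We obtain an additive endofunctor $V$ of $\operatorname{Cris}(S)$, natural in $S$, and hence an endomorphism of $\mathcal M_{\rm cris}$. It acts on compatible systems modulo $p^n$, so on $\mathcal C(T)$, and by additivity on $\mathcal C(T)[1/p]$. Stackifying gives compatible endomorphisms of $\mathcal M_\eta$ and $\mathcal M_{\rm isoc}$. ∎
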